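\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem*{theoA}{Theorem~A}
\newtheorem*{theoAs}{Theorem~A$^\star$}
\newtheorem*{theoB}{Theorem~B}
\newtheorem*{corA}{Corollary~A}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{definition}[theor]{Definition}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Incomp}{Incomp}
\DeclareMathOperator{\dist}{dist}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Net{{\mathcal N}}
\def\Diag{{\mathcal D}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the covering theorem for random ellipsoids,
and invertibility of heavy-tailed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rebrova and Tikhomirov constructed a small non-random family of parallelepipeds
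such that, for an $n\times n$ matrix $A$ with i.i.d.\ centered entries of unit
variance, the members whose images under $A$ have diameter $O(\sqrt n)$ cover the
Euclidean ball with probability exponentially close to one. We give a short proof
of this theorem, based on an elementary inequality for convex functions of
independent vectors. It improves the bound on the diameters and allows dependence
within the columns. We then deduce their estimate
$\P\{s_n(A)\le\eps n^{-1/2}\}\le L\eps+u^n$ for the smallest singular value,
without quoting any anti-concentration theorem.
\end{abstract}

\section{Introduction}

Our model is a random matrix $A$ such that
\begin{equation}\tag{*}\label{model}
\begin{gathered}
\mbox{$A$ is $m\times n$ with $m\le n$; its columns $X_1,\dots,X_n$ are independent;}\\
\E\langle X_j,w\rangle^2\le 1\mbox{ for all $j\le n$ and $w\in S^{m-1}$.}
\end{gathered}
\end{equation}
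The basic example is a square matrix with i.i.d.\ entries of mean zero and
variance one. Without a fourth moment, the ellipsoid $A(B_2^n)$ may have axes much
longer than $\sqrt n$. {\it Can one nevertheless fix in advance a small family of
sets, so that those which $A$ maps to sets of diameter $O(\sqrt n)$ cover
$B_2^n$?} The main theorem of Rebrova and Tikhomirov \cite{RT} says that one can.
The purpose of this paper is to prove it simply, in the following form.

\begin{theoA}
For every $\delta\in(0,1/4]$ and $n\in\N$ one can choose a non-random family
$\mathcal C$ of at most $\exp(5\delta n\ln\frac{2e}{\delta})$ parallelepipeds in
$\R^n$ so that, whenever $A$ satisfies \eqref{model}, the event
$$\bigl\{\forall\,x\in B_2^n\;\;\exists\,P\in\mathcal C:\;\;x\in P
\mbox{ and }A(P)\subset Ax+36\sqrt{n/\delta}\,B_2^m\bigr\}$$
has probability at least $1-\exp(-\delta n)$.
\end{theoA}

Selecting a point in each parallelepiped gives a net.

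\begin{corA}
For $\delta$ and $n$ as above, there is a non-random set $\Net\subset B_2^n$ with
$|\Net|\le\exp(5\delta n\ln\frac{2e}{\delta})$ such that, under \eqref{model},
$$\P\bigl\{A(B_2^n)\subset A(\Net)+36\sqrt{n/\delta}\,B_2^m\bigr\}
\ge 1-\exp(-\delta n).$$
\end{corA}

Theorem~A of \cite{RT} concerns square matrices with i.i.d.\ entries and has
cardinality $\exp(13\delta n\ln\frac{2e}{\delta})$, radius $C\sqrt n/\delta$ and
probability $1-4\exp(-\delta n/8)$. It is therefore contained in the statement
above.

\bigskip

As in \cite{RT}, the task is to find a diagonal contraction $D$, depending on $A$,
with large determinant and small $\|AD\|_{\infty\to2}$. In \cite{RT} this takes
three stages. First, the squared entries of each row are coupled with sums of
two-valued variables, which are damped level by level, and the resulting weights
are discretized. Next, a conditional subgaussian estimate handles symmetric
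entries. Last, symmetry is removed by means of concentration on the permutation
group. Rebrova and Vershynin \cite{ReV} streamlined the first stage. Gu\'edon,
Litvak and Tatarko \cite{GLT}, who assume symmetry and quote the first stage,
shortened the second.

Livshyts \cite{Liv} found a simpler route to nets of the kind in Corollary~A,
using random rounding and a regularized Hilbert--Schmidt norm. It applies to all
matrices with independent columns. However, it produces one good vertex of a box
containing $x$, and does not control the image of the whole box, as Theorem~A
requires. Column lengths alone cannot give such control: if all columns equal
$\sqrt n\,e_1$, then $\|AD\|_{\infty\to2}\ge n^{3/2}(\det D)^{1/n}$.

We replace all three stages by the inequality
\begin{equation}\label{intro}
\E\,\inf_D\,\frac{\exp F(AD)}{\det D}\le\exp\E F(3A),
\end{equation}
where $D$ runs over diagonal matrices with diagonal entries in
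$\{1,\frac12,\frac13,\dots\}$ and $F$ is any positive multiple of
$\|\cdot\|_{\infty\to2}$. It is proved in a few lines, one column at a time. After
that, all we need to know about $A$ is the standard bound
$\E\|A\|_{\infty\to2}\le3n$. We have not found \eqref{intro} in the literature.
The pattern of its proof (convexity along a segment, then induction on the number
of variables) is that of Talagrand's convex distance inequality \cite{Tal} in
Maurey's treatment \cite[Section~IV]{Mau}. For sums of independent variables,
closely related estimates on products of damping weights appear in
\cite{RT,ReV,Liv}.

\bigskip

The covering theorem was applied in \cite{RT} to the smallest singular value
$s_n(A)=\min_{x\in S^{n-1}}\|Ax\|$. We give a complete proof of this result as
well.

\begin{theoB}
Let $\widetilde v\in(0,1]$ and $\widetilde u\in(0,1)$. Suppose that the entries of
an $n\times n$ matrix $A$ are independent copies of a variable $\xi$ with
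\begin{equation}\label{entries}
\E\xi=0,\qquad\E\xi^2=1,\qquad
\sup_{\lambda\in\R}\P\{|\xi-\lambda|\le\widetilde v\}\le\widetilde u.
\end{equation}
If $n\ge n_0$, then
$$\P\{s_n(A)\le\eps n^{-1/2}\}\le L\eps+u^n\quad\mbox{for all }\eps>0,$$
where $L>0$, $u\in(0,1)$ and $n_0$ are determined by $\widetilde v$ and
$\widetilde u$.
\end{theoB}

For subgaussian entries this is due to Rudelson and Vershynin \cite{RV1}.
Extensions to entries that are not identically distributed were obtained in
\cite{Liv} and by Livshyts, Tikhomirov and Vershynin \cite{LTV}; we do not treat
them here.

We keep the plan of \cite{RV1}: split the sphere into compressible and
incompressible vectors, pass to the distance from a column to the span of the
others, and show that the normal to this span has no arithmetic structure. The
proofs in \cite{RT,Liv} quote the Littlewood--Offord theorems of \cite{RV1,RV2} for
the last step. The proof in \cite{LTV} uses a randomized least common denominator,
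its stability under rounding, and double counting on lattices. We use a variant of
that denominator, defined directly from the characteristic function. Its level
sets are covered by one application of the triangle inequality. No stability
estimate is needed, since Theorem~A lets us take the net inside the level set.

\bigskip

Inequality \eqref{intro} is proved in Section~\ref{s:fit} and Theorem~A in
Section~\ref{s:cover}. Sections~\ref{s:prelim} and~\ref{s:ssv} are needed only for
Theorem~B. Apart from textbook facts, everything we use is proved below.

We write $\N=\{1,2,\dots\}$, and $B_p^n$ for the unit ball of the norm
$\|\cdot\|_p$ on $\R^n$. The Euclidean norm is $\|\cdot\|$, and
$\|M\|_{\infty\to2}=\max_{x\in B_\infty^n}\|Mx\|$. The set $\Diag_n$ consists of
the matrices ${\rm diag}(1/k_1,\dots,1/k_n)$ with $k\in\N^n$.

\section{Fitting a random matrix into a ball}\label{s:fit}

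Call a function $F:(\R^m)^n\to\R$ {\it admissible} if it is convex, Lipschitz, and
does not increase when any one of its $n$ arguments is replaced by $0$. The
Lipschitz condition only serves to make expectations finite.

\begin{prop}\label{key}
Let $X_1,\dots,X_n$ be independent integrable random vectors in $\R^m$, and let $F$
be admissible. Then
$$\E\inf_{k\in\N^n}\Bigl[k_1\cdots k_n\,
\exp F\Bigl(\frac{X_1}{k_1},\dots,\frac{X_n}{k_n}\Bigr)\Bigr]
\le\exp\E F(3X_1,\dots,3X_n).$$
\end{prop}
\begin{proof}
Let $n=1$. Put $y:=\frac13(F(3X_1)-F(0))\ge0$ and $k:=\lfloor y\rfloor+1$.
Convexity on the segment from $0$ to $3X_1$ gives $F(X_1/k)\le F(0)+y/k$. Since
$e^t\le1+2t$ on $[0,1]$,
$$k\,e^{F(X_1/k)}\le e^{F(0)}(k+2y)\le e^{F(0)}(1+3y).$$
The expectation of the right-hand side is at most
$e^{F(0)+3\E y}=e^{\E F(3X_1)}$.

Let $n>1$. The function $G(x):=\E F(x,3X_2,\dots,3X_n)$ is admissible, and so is
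$F(x,\cdot,\dots,\cdot)$ for each $x$. Denote the infimum in the statement by $W$.
Condition on $X_1$ and apply the induction hypothesis for each fixed $k_1$. This
gives
$$\E(W\mid X_1)\le\inf_{k_1\in\N}k_1\,e^{G(X_1/k_1)}.$$
By the case $n=1$, we get $\E W\le e^{\E G(3X_1)}$, as required.
\end{proof}

\section{Covering a random ellipsoid}\label{s:cover}

The next statement sharpens \cite[Theorem~3.1]{RT}, where for $t$ of order
$\delta n$ the bound on the norm is $Cn/\sqrt\delta$.

\begin{theor}\label{regular}
Let $A$ satisfy \eqref{model} and let $t>0$. With probability at least $1-e^{-t}$
there is $D\in\Diag_n$ with $\det D\ge e^{-2t}$ and $\|AD\|_{\infty\to2}\le18n$.
\end{theor}

We first bound the expected norm. This is the usual argument by symmetrization and
contraction \cite[Chapters~4 and~6]{LT}; it was applied to such norms in \cite{GT}.

\begin{lemma}\label{mean}
Under \eqref{model}, $\E\|A\|_{\infty\to2}\le3n$.
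\end{lemma}
\begin{proof}
All suprema below are over $S^{m-1}$. By duality,
\begin{equation}\label{dual}
\|A\|_{\infty\to2}=\sup_w\sum_{j=1}^n|\langle X_j,w\rangle|.
\end{equation}
Let $(X_j')$ be an independent copy of $(X_j)$ and let $r_j$ be independent random
signs. As $\E|\langle X_j',w\rangle|\le1$, Jensen's inequality and symmetry yield
\begin{align*}
\E\|A\|_{\infty\to2}
&\le n+\E\sup_w\sum_j r_j\bigl(|\langle X_j,w\rangle|-|\langle X_j',w\rangle|\bigr)\\
&\le n+2\,\E\sup_w\sum_j r_j|\langle X_j,w\rangle|.
\end{align*}
For any bounded functions $\psi,\ell$ we have
\begin{align*}
\sup(\psi+|\ell|)+\sup(\psi-|\ell|)
&\le\sup_{w,w'}\bigl(\psi(w)+\psi(w')+|\ell(w)-\ell(w')|\bigr)\\
&=\sup(\psi+\ell)+\sup(\psi-\ell).
\end{align*}
So, averaging over one sign at a time, we may remove the absolute values. What
remains is $\E\|\sum_jr_jX_j\|\le(\sum_j\E\|X_j\|^2)^{1/2}\le\sqrt{mn}\le n$.
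\end{proof}

\begin{proof}[Proof of Theorem~\ref{regular}]
By \eqref{dual}, $F:=\frac{t}{9n}\|\cdot\|_{\infty\to2}$ is an admissible function
of the columns, and $\E F(3A)\le t$ by Lemma~\ref{mean}. By Proposition~\ref{key}
and Markov's inequality, with probability at least $1-e^{-t}$ some $D\in\Diag_n$
satisfies
$$\frac1{\det D}\cdot\exp\Bigl(\frac{t}{9n}\|AD\|_{\infty\to2}\Bigr)<e^{2t}.$$
Both factors are at least $1$, so each is less than $e^{2t}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Put $h:=(\delta n)^{-1/2}$ and
$$Z:=\{z\in\Z^n:\|z\|_1\le\delta n\},\qquad
\mathcal F:=\{D\in\Diag_n:\det D\ge e^{-2\delta n}\}.$$
The cubes $h(z+B_\infty^n)$, $z\in Z$, cover $B_2^n$: for $x\in B_2^n$, rounding
the coordinates of $x/h$ towards zero gives $z\in\Z^n$ with
$\|z\|_1\le\|z\|^2\le\delta n$. For each $D\in\mathcal F$, cut each of these cubes
into $1/\det D$ translates of $hD(B_\infty^n)$. Let $\mathcal C$ consist of all the
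pieces.

By Theorem~\ref{regular}, with probability at least $1-e^{-\delta n}$ some
$D\in\mathcal F$ has $\|AD\|_{\infty\to2}\le18n$. The pieces corresponding to this
$D$ cover $B_2^n$, and the image of each has diameter at most
$2h\cdot18n=36\sqrt{n/\delta}$.

It remains to count. First,
$$|Z|\le\delta^{-\delta n}\sum_{z\in\Z^n}\delta^{\|z\|_1}
=\delta^{-\delta n}\Bigl(1+\frac{2\delta}{1-\delta}\Bigr)^n
\le(e^3/\delta)^{\delta n}.$$
Next, for $p:=\log_2(1/\delta)\ge2$ we have
$\sum_{k\ge1}k^{-p}\le1+2^{-p}+\int_2^\infty t^{-p}\,dt\le1+3\delta$, so
$$\sum_{D\in\mathcal F}\frac1{\det D}
\le e^{2\delta n(p+1)}\sum_{D\in\Diag_n}(\det D)^p
\le e^{(2p+5)\delta n}\le(e^5/\delta^3)^{\delta n}.$$
Hence $|\mathcal C|\le(e^8/\delta^4)^{\delta n}\le(2e/\delta)^{5\delta n}$.
\end{proof}

\begin{proof}[Proof of Corollary~A]
Take one point from each non-empty set $P\cap B_2^n$, $P\in\mathcal C$.
\end{proof}

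\section{The smallest singular value --- tools}\label{s:prelim}

From now on $n\ge2$, and $A$ and $\xi$ are as in Theorem~B. The letters $C,c$ stand
for positive numbers that depend only on $\widetilde v,\widetilde u$ and may change
from line to line. The first definition and lemma come from \cite{RV1}; a similar
splitting of the sphere was used earlier in \cite{LPRT}.

\begin{definition}
Let $\theta\in(0,1)$. The set $\Comp(\theta)$ of compressible vectors consists of
those $x\in S^{n-1}$ for which $\sum_{j\notin J}x_j^2\le\theta^2$ for some set $J$
of at most $\theta n$ indices. Put
$\Incomp(\theta):=S^{n-1}\setminus\Comp(\theta)$.
\end{definition}

\begin{lemma}\label{distance}
Let $H_j$ be the span of the columns of $A$ other than $X_j$. For $\eps>0$,
$$\P\bigl\{\exists\,x\in\Incomp(\theta):\|Ax\|\le\eps n^{-1/2}\bigr\}
\le\theta^{-1}\,\P\{\dist(X_n,H_n)\le\eps/\theta\}.$$
\end{lemma}
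\begin{proof}
An incompressible $x$ has more than $\theta n$ coordinates with
$|x_j|>\theta/\sqrt n$, and $\|Ax\|\ge|x_j|\dist(X_j,H_j)$. Thus, on the event on
the left, $\dist(X_j,H_j)\le\eps/\theta$ for more than $\theta n$ indices $j$. The
distances are equidistributed, so Markov's inequality gives the claim.
\end{proof}

Let $\bar\xi$ be the difference of two independent copies of $\xi$, and let $g$ be
an independent standard Gaussian variable. For $y\in\R^n$ set
$$Q(y):=\E e^{-\langle X_1,y\rangle^2/2},\qquad
\rho(y):=\Bigl(\sum_{j=1}^n\E\bigl(1-\cos(y_j\bar\xi)\bigr)\Bigr)^{1/2}.$$
The function $\rho$ is even and continuous. Such a pair of quantities was used by
Tao and Vu \cite{TV}, and the use of subadditivity in this setting goes back to
Hal\'asz \cite{Hal}.

\begin{lemma}\label{rho}
Let $\kappa:=\frac13\widetilde v\sqrt{1-\widetilde u}$. For all $y,z\in\R^n$,
\begin{enumerate}
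\item[a)] $\rho(y-z)\le\rho(y)+\rho(z)$;
\item[b)] $\rho(y)^2\ge\kappa^2\sum_{j:\,|y_j|\le\kappa}y_j^2$;
\item[c)] $Q(y)\le\E e^{-\rho(gy)^2/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Since $2\rho(y-z)^2=\sum_j\E|e^{iy_j\bar\xi}-e^{iz_j\bar\xi}|^2$, this is the
triangle inequality in $L_2$.

b) Let $q:=1-\widetilde u$. By \eqref{entries},
$\P\{|\bar\xi|>\widetilde v\}\ge q$ and $\E\bar\xi^2=2$. Hence
$\widetilde v<|\bar\xi|\le2/\sqrt q$ with probability at least $q/2$. As
$1-\cos\alpha\ge\alpha^2/3$ for $|\alpha|\le2$, we get
$\E(1-\cos t\bar\xi)\ge q\widetilde v^2t^2/6\ge\kappa^2t^2$ for $|t|\le\sqrt q$,
and in particular for $|t|\le\kappa$.

c) Let $\varphi(t):=\E e^{it\xi}$. Then
$Q(y)=\E e^{ig\langle X_1,y\rangle}\le\E\prod_j|\varphi(gy_j)|$, and
$|\varphi(t)|^2=\E\cos t\bar\xi\le\exp(-\E(1-\cos t\bar\xi))$.
\end{proof}

The following quantity is modeled on the least common denominators of
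\cite{RV2,LTV}.

\begin{definition}
For $\theta,s\in(0,1)$ and $x\in S^{n-1}$, let
$$T(x):=\inf\bigl\{t>0:\rho(tx)<\min(\kappa\theta t,\,s\sqrt n)\bigr\},
\qquad\inf\emptyset:=\infty.$$
\end{definition}

By continuity, $\rho(T(x)x)\le s\sqrt n$ whenever $T(x)$ is finite.

\begin{lemma}\label{small ball}
Let $x\in\Incomp(\theta)$. Then $T(x)\ge\kappa\sqrt{\theta n}$, and
$$Q(\lambda x)\le\frac{3}{\kappa\theta\lambda}\qquad\mbox{for}\quad
0<\lambda\le\min\Bigl(\frac{T(x)}{s\sqrt n},\,e^{s^2n/2}\Bigr).$$
\end{lemma}
\begin{proof}
If $0<t\le\kappa\sqrt{\theta n}$, then $|tx_j|>\kappa$ for at most $\theta n$
indices. Incompressibility and Lemma~\ref{rho}\,b) give
$\rho(tx)\ge\kappa\theta t$, which proves the first claim.

If $|g|<s\sqrt n$, then $\lambda|g|<T(x)$, so
$\rho(g\lambda x)\ge\min(\kappa\theta\lambda|g|,s\sqrt n)$. By
Lemma~\ref{rho}\,c),
$$Q(\lambda x)\le\E e^{-(\kappa\theta\lambda g)^2/2}+e^{-s^2n/2}
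+\P\{|g|\ge s\sqrt n\}\le\frac1{\kappa\theta\lambda}+2e^{-s^2n/2}.$$
The last term is at most $2/\lambda$, and $\kappa\theta\le1$.
\end{proof}

\section{The smallest singular value --- deduction of Theorem~B}\label{s:ssv}

Let $A'$ be an $(n-1)\times n$ matrix of independent copies of $\xi$. Put
$$K(\delta):=\exp\Bigl(5\delta\ln\frac{2e}{\delta}+700\delta\Bigr),$$
and note that $K(\delta)\to1$ as $\delta\to0$. Theorem~A enters through the
following statement.

\begin{theoAs}
Let $\delta\in(0,1/4]$, and let a non-empty set $S\subset\R^n$ be covered by $N$
Euclidean balls of radius $\delta$. Then $\|A'x\|>\sqrt{\delta n}$ for all
$x\in S$, outside an event of probability at most
$$e^{-\delta n}+N\,K(\delta)^n\sup_{y\in S}Q(y)^{n-1}.$$
\end{theoAs}
\begin{proof}
Form $\Net$ by taking one point from each non-empty set $S\cap(z+\delta P)$, where
$z$ is the center of one of the balls and $P\in\mathcal C$. By Theorem~A, outside
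an event of probability at most $e^{-\delta n}$, for every $x\in S$ there is
$y\in\Net$ with $\|A'(x-y)\|\le36\sqrt{\delta n}$. For fixed $y$, independence of
the rows gives
$$\P\{\|A'y\|\le37\sqrt{\delta n}\}\le e^{700\delta n}\,\E e^{-\|A'y\|^2/2}
=e^{700\delta n}Q(y)^{n-1}.$$
Sum this over the at most $N|\mathcal C|$ points of $\Net$.
\end{proof}

\begin{prop}[Compressible vectors]\label{comp}
There is $\theta=\theta(\widetilde v,\widetilde u)\in(0,1/8]$ such that, outside an
event of probability at most $Ce^{-cn}$, we have $\|A'x\|>\sqrt{2\theta n}$ for all
$x\in\Comp(\theta)$.
\end{prop}
\begin{proof}
By parts b) and c) of Lemma~\ref{rho}, every unit vector $x$ satisfies
$$Q(x)\le\E\exp\bigl(-\tfrac12\kappa^2g^2{\bf 1}_{\{|g|\le\kappa\}}\bigr)
=:1-b<1.$$
There are at most $(e/\theta)^{\theta n}$ sets $J$ of $\lfloor\theta n\rfloor$
indices, and the unit ball of each $\R^J$ is covered by at most
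$(3/\theta)^{\theta n}$ balls of radius $\theta$. So at most
$(3e/\theta^2)^{\theta n}$ balls of radius $2\theta$ suffice to cover
$\Comp(\theta)$. Fix $\theta\le1/8$ so small that
$(3e/\theta^2)^\theta K(2\theta)\le1+b$. Theorem~A$^\star$ with $\delta=2\theta$
bounds the exceptional probability by $e^{-2\theta n}+2(1-b^2)^{n-1}$.
\end{proof}

This value of $\theta$ is fixed for the rest of the paper.

\begin{theor}\label{normal}
There is $s=s(\widetilde v,\widetilde u)\in(0,1)$ such that, outside an event of
probability at most $Ce^{-cn}$, every unit vector $x\in\ker A'$ belongs to
$\Incomp(\theta)$ and satisfies $T(x)\ge s\sqrt n\,e^{s^2n/2}$.
\end{theor}
\begin{proof}
Set
$$L_1:=\frac{15K(1/4)}{\kappa\sqrt\theta},\qquad
L_2:=\frac{24}{\kappa^2\theta},\qquad s:=\frac1{eL_1L_2}.$$
For $\kappa\sqrt\theta\le R\le se^{s^2n/2}$, consider the level set
$$S_R:=\bigl\{T(x)x:\;x\in\Incomp(\theta),\;R\sqrt n\le T(x)<2R\sqrt n\bigr\}.$$
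We claim that $\ker A'$ misses $S_R$ outside an event of probability at most
$2e^{-n/4}$. The theorem then follows from Proposition~\ref{comp}, the first part
of Lemma~\ref{small ball}, and a union bound over the at most $Cn$ values
$R=2^i\kappa\sqrt\theta$, $i=0,1,\dots$, in this range.

Assume $S_R\ne\emptyset$, and tile $\R^n$ by coordinate cubes of side $\kappa$.
Those meeting $S_R$ lie in the centered ball of radius
$(2R+\kappa)\sqrt n\le3R\sqrt{n/\theta}$. Since $\sqrt nB_2^n$ has volume at most
$5^n$, their number $N$ is at most $(15R/(\kappa\sqrt\theta))^n$. If $y,z\in S_R$
lie in the same cube, then by Lemma~\ref{rho}
$$\kappa\|y-z\|\le\rho(y-z)\le\rho(y)+\rho(z)\le2s\sqrt n.$$
Therefore $S:=\frac{\kappa}{8s\sqrt n}S_R$ is covered by $N$ balls of radius $1/4$.

Each point of $S$ has the form $\lambda x$, where $x\in\Incomp(\theta)$ and
$\lambda=\frac{\kappa T(x)}{8s\sqrt n}\in[\frac{\kappa R}{8s},\frac{\kappa R}{4s}]$.
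Lemma~\ref{small ball} applies to this $\lambda$ and gives
$Q(\lambda x)\le L_2s/R$. By Theorem~A$^\star$ with $\delta=1/4$, the kernel misses
$S$, and hence $S_R$, outside an event of probability at most
$$e^{-n/4}+(L_1R)^n\Bigl(\frac{L_2s}{R}\Bigr)^{n-1}
=e^{-n/4}+eL_1R\,e^{-n}\le e^{-n/4}+e^{-n/2}.$$
Here we used $eL_1R\le eL_1s\,e^{s^2n/2}\le e^{n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose first that $\theta e^{-s^2n/2}\le\eps\le\theta$. Apply
Proposition~\ref{comp} to the first $n-1$ rows of $A$. Since
$\eps n^{-1/2}\le\sqrt{2\theta n}$, together with Lemma~\ref{distance} it gives
$$\P\{s_n(A)\le\eps n^{-1/2}\}
\le Ce^{-cn}+\theta^{-1}\P\{\dist(X_n,H_n)\le\eps/\theta\}.$$
Choose a unit vector $X^*\perp H_n$ as a measurable function of
$X_1,\dots,X_{n-1}$. Then $\dist(X_n,H_n)\ge|\langle X_n,X^*\rangle|$. Apply
Theorem~\ref{normal} to the matrix with rows $X_1,\dots,X_{n-1}$, and condition on
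a realization of these vectors outside the exceptional event.
Lemma~\ref{small ball} applies to $X^*$ with $\lambda=\theta/\eps$, so
conditionally
$$\P\{|\langle X_n,X^*\rangle|\le\eps/\theta\}\le\sqrt e\,Q(\lambda X^*)
\le\frac{5\eps}{\kappa\theta^2}.$$
Consequently,
$$\P\{s_n(A)\le\eps n^{-1/2}\}\le\frac{5\eps}{\kappa\theta^3}+Ce^{-cn}.$$
This bound is trivial for $\eps>\theta$. After a change of $C$ and $c$, it extends
to $\eps<\theta e^{-s^2n/2}$ by monotonicity. Finally, take
$L:=5/(\kappa\theta^3)$, $u:=e^{-c/2}$, and $n_0\ge2$ with $Cu^{n_0}\le1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GT} A. Gittens, J. A. Tropp, Error bounds for random matrix approximation
schemes, arXiv:0911.4108.

\bibitem{GLT} O. Gu\'edon, A. E. Litvak, K. Tatarko, Random polytopes obtained by
matrices with heavy tailed entries, Commun. Contemp. Math. 22 (2020);
arXiv:1811.12007.

\bibitem{Hal} G. Hal\'asz, Estimates for the concentration function of
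combinatorial number theory and probability, Period. Math. Hungar. 8 (1977),
197--211.

\bibitem{LT} M. Ledoux, M. Talagrand, {\it Probability in Banach spaces}, Springer,
Berlin, 1991.

\bibitem{LPRT} A. E. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann, Smallest
singular value of random matrices and geometry of random polytopes, Adv. Math. 195
(2005), 491--523.

\bibitem{Liv} G. V. Livshyts, The smallest singular value of heavy-tailed not
necessarily i.i.d.\ random matrices via random rounding, J. Anal. Math. 145 (2021),
257--306; arXiv:1811.07038.

\bibitem{LTV} G. V. Livshyts, K. Tikhomirov, R. Vershynin, The smallest singular
value of inhomogeneous square random matrices, Ann. Probab. 49 (2021), 1286--1309;
arXiv:1909.04219.

\bibitem{Mau} B. Maurey, Some deviation inequalities, Geom. Funct. Anal. 1 (1991),
188--197.

\bibitem{RT} E. Rebrova, K. Tikhomirov, Coverings of random ellipsoids, and
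invertibility of matrices with i.i.d.\ heavy-tailed entries, Israel J. Math. 227
(2018), 507--544; arXiv:1508.06690.

\bibitem{ReV} E. Rebrova, R. Vershynin, Norms of random matrices: local and global
problems, Adv. Math. 324 (2018), 40--83; arXiv:1608.06953.

\bibitem{RV1} M. Rudelson, R. Vershynin, The Littlewood--Offord problem and
invertibility of random matrices, Adv. Math. 218 (2008), 600--633.

\bibitem{RV2} M. Rudelson, R. Vershynin, Smallest singular value of a random
rectangular matrix, Comm. Pure Appl. Math. 62 (2009), 1707--1739.

\bibitem{Tal} M. Talagrand, An isoperimetric theorem on the cube and the
Khintchine--Kahane inequalities, Proc. Amer. Math. Soc. 104 (1988), 905--909.

\bibitem{TV} T. Tao, V. Vu, Random matrices: the circular law, Commun. Contemp.
Math. 10 (2008), 261--307.

\end{thebibliography}
\end{document}
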